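\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{conjecture}[definition]{Conjecture}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\newcommand{\BC}{\mathbb C}\newcommand{\BD}{\mathbb D}\newcommand{\BK}{\mathbb K}
\newcommand{\BP}{\mathbb P}\newcommand{\BQ}{\mathbb Q}\newcommand{\BZ}{\mathbb Z}
\newcommand{\CA}{\mathcal A}\newcommand{\CB}{\mathcal B}\newcommand{\CE}{\mathcal E}
\newcommand{\CH}{\mathcal H}\newcommand{\CO}{\mathcal O}\newcommand{\CS}{\mathcal S}
\newcommand{\FL}{\mathfrak L}\newcommand{\FM}{\mathfrak M}
\newcommand{\sB}{\mathsf B}\newcommand{\sJ}{\mathsf J}\newcommand{\sL}{\mathsf L}
\newcommand{\sN}{\mathsf N}\newcommand{\sU}{\mathsf U}\newcommand{\PT}{\mathsf{PT}}
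\newcommand{\bA}{\mathbf A}\newcommand{\bE}{\mathbf E}\newcommand{\bF}{\mathbf F}
\newcommand{\bQ}{\mathbf Q}\newcommand{\bt}{\mathbf t}
\newcommand{\ch}{\mathrm{ch}}\newcommand{\vir}{\mathrm{vir}}\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Stable pairs series via one master space]{Rationality and symmetry of stable pairs series via one master space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karpov and Moreira proved that the descendent series of stable pairs on a Fano 3-fold are rational and symmetric under $q\leftrightarrow q^{-1}$. We give a short proof, valid for all strongly positive curve classes and without their hypothesis on Hodge numbers. We construct a vector bundle whose cohomology turns Toda's semistable complexes into vector spaces. One application of virtual localization then gives a wall-crossing recursion modelled on that of the binomial coefficients. Both halves of the theorem follow from a first-order difference equation.
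\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a connected smooth projective complex 3-fold. The space $P_{\beta,m}$ of stable pairs \cite{PT} parametrizes complexes $E=[\CO_X\to F]$ in degrees $-1,0$, where $F$ is pure of dimension one, $[F]=\beta$, $\ch_3(F)=m$, and the cokernel has finite length. Its virtual dimension is $d_\beta=-K_X\cdot\beta$. The universal complex and a class $\eta\in H^*(X,\BQ)$ define descendents
\[
\ch_j(\eta)=\pi_{P*}\big(\ch_j(E)\,\pi_X^*\eta\big).
\]
For $D=\ch_{j_1}(\eta_1)\cdots\ch_{j_r}(\eta_r)$ put $|D|=j_1+\dots+j_r$ and
\[
Z^{\PT}_\beta(q|D)=\sum_m q^m\int_{[P_{\beta,m}]^\vir}D\ \in\ q^{d_\beta/2}\,\BQ(\!(q)\!).
\]

\begin{conjecture}[see \cite{survey}]\label{conj}
The series $Z^\PT_\beta(q|D)$ is the expansion of an element of $q^{d_\beta/2}\BQ(q)$, and this element satisfies
\[
Z^\PT_\beta(q^{-1}|D)=(-1)^{|D|}Z^\PT_\beta(q|D).
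\]
\end{conjecture}

The Calabi--Yau case is due to Toda \cite{Toda} and Bridgeland \cite{Br}. Pandharipande and Pixton obtained rationality for toric 3-folds and certain complete intersections \cite{PP1,PP2}, and Pardon \cite{Pardon} treated primary insertions when $-K_X$ is nef. Karpov and Moreira \cite{KM} proved the following theorem under the extra assumption that $h^{p,0}(X)=0$ for $p>0$. Anderson and Joyce \cite{AJ} proved its rationality part without that assumption.

\begin{thm}\label{thm:main}
Suppose that $d_{\beta'}>0$ for every curve class $0<\beta'\le\beta$. Then Conjecture~\ref{conj} holds for $\beta$ and every $D$.
\end{thm}

Here $\beta'\le\beta$ means that $\beta-\beta'$ is effective or zero. The hypothesis holds for all classes on a Fano 3-fold, and we assume it throughout. Our purpose is to prove Theorem~\ref{thm:main} directly, without a general wall-crossing theory.

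\subsection{Wall-crossing and outline of the proof}
Toda's stability conditions depend on a parameter $s$. They select stable pairs for $s\gg0$ and the duals of stable pairs for $s\ll0$. Away from a discrete set of walls, the semistable complexes of type $\alpha=(\beta',m)$ define a functional $\sL^s_\alpha$ on descendents.

On a wall, we find a vector bundle $W$ such that $E\otimes W$ has cohomology only in degree zero for every semistable $E$. We then consider complexes together with a suitable $\ell$-dimensional subspace of $H^0(E\otimes W)$. For $\ell=0$ this is the moduli space on one side of the wall, and for maximal $\ell$ it is the moduli space on the other side. A master space relates $\ell$ to $\ell+1$, and solving the recursion gives the following formula.

\begin{thm}\label{thm:wc}
Let $s$ be a wall, let $s^-<s<s^+$ lie in the adjacent chambers, and let $\Gamma_s$ be the set of types of nonzero semistable sheaves of slope $s$. Then
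\begin{equation}\label{eq:wc}
\sL^{s^+}_\alpha=\sum_{r\ge0}\ \sum_{\gamma_1,\dots,\gamma_r\in\Gamma_s}
\frac{B_{\gamma_r}\cdots B_{\gamma_1}\,\sL^{s^-}_{\alpha-\gamma_1-\dots-\gamma_r}}
{n(\gamma_1)\,n(\gamma_1+\gamma_2)\cdots n(\gamma_1+\dots+\gamma_r)}.
\end{equation}
Here $n(\gamma)=\chi(F\otimes W)$ for $F$ of type $\gamma$, and $B_\gamma$ is the operator \eqref{eq:B}, an integral over a space of sheaves with a section.
\end{thm}

Twisting by $\CO_X(k)$ carries the sheaves on the wall $s$ to those on the wall $s+k$. It follows that $\sum_m q^m\sL^{t+k}_{\beta,m}(D)$, as a function of $k\in\BZ$, is a constant $R(q)$ plus a combination of terms $k^a(-q)^{bk}$ with $b>0$. Letting $k\to+\infty$ identifies the rational function $R$ with the stable pairs series. Letting $k\to-\infty$ identifies it with the dual series.

\subsection{An example}
For lines in $\BP^3$ and $D=\ch_7(1)$, the series jumps only at integers $s=k$, and the jump is $\frac59(1-3k^2)(-q)^k$; compare \cite[\S1.3]{KM}. The sum of the jumps over $k>0$ and minus their sum over $k\le0$ are the expansions at $0$ and at $\infty$ of one rational function. This is the functional equation.

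\subsection{Comparison with earlier work}
The path of stability conditions and its duality are Toda's \cite{Toda}. Applying them to descendents, with positivity supplying the virtual classes, is the idea of \cite{KM}. Both \cite{KM} and \cite{AJ} obtain polynomiality by twisting.

No framing functor for complexes is available in \cite{KM}. That proof therefore constructs good moduli spaces and pseudo $\Theta$-stratifications, applies a wall-crossing theory in topological $K$-theory, compares it with Joyce's theory \cite{Joyce}, and sums the result by a weighted Ehrhart reciprocity. None of these steps is needed here, and we never define invariants of strictly semistable objects. In exchange, our operators $B_\gamma$ depend on a choice, whereas the classes in \cite{KM} are canonical.

Master spaces are due to Thaddeus \cite{Th}, and their enhancement by flags to Mochizuki \cite{Mo}. Definition~\ref{def:stable} is modelled on Mochizuki's stability condition in the form used by Nakajima and Yoshioka \cite{NY}; see also \cite{KT,Oh}. The insertion of relative Euler classes and the residue in Lemma~\ref{lem:residue} come from \cite{Joyce}, where that residue defines the Lie bracket. The spaces $J_\gamma$ are a version of Joyce--Song pairs \cite{JS}, and properness is proved by Langton's method \cite{La}. Our contributions are the bundle $W$, built from the correspondence that underlies Chow forms (cf.\ \cite{ES}), the binomial form of the recursion, and the two-sided limit argument.

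\subsection{Conventions and results used}\label{sec:conv}
Fix a very ample $H=\CO_X(1)$ and put $h=H\cdot\beta$. A \emph{type} is a pair $\alpha=(\beta_\alpha,m_\alpha)$ with $m_\alpha+d_\alpha/2\in\BZ$, where $d_\alpha=d_{\beta_\alpha}$. We write $\deg\alpha=H\cdot\beta_\alpha$. Types used as indices always satisfy $0\le\beta_\alpha\le\beta$, which leaves finitely many curve classes; terms with other indices are zero.

Besides textbook facts on coherent sheaves, such as Quot schemes and the boundedness of semistable sheaves \cite{HL}, we use two results.

\begin{enumerate}
\item[(I)] Perfect complexes on $X$ without negative self-extensions form a derived Artin stack, locally of finite type, with tangent complex $\RHom(E,E)[1]$ \cite{TV}. If $\ch_0(E)\neq0$, trivializing the determinant replaces this by the traceless part $\RHom(E,E)_0[1]$ \cite{STV}. The space $P_{\beta,m}$ is open in the latter stack and inherits its usual virtual class \cite[\S2]{PT}, \cite{STV}.
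\item[(II)] Virtual localization \cite{GP}, in the form proved in \cite{AKLPR}. Let $\BC^*$ act on a proper quasi-smooth derived algebraic space $M$, with derived fixed locus $M'$. For every equivariant class $\omega$,
\[
\int_{[M]^\vir}\omega=\int_{[M']^\vir}\frac{\omega}{e(N^\vir)}.
\]
\end{enumerate}
We write $\bt$ for the standard character of $\BC^*$, $z=c_1(\bt)$, and $\Res$ for the coefficient of $z^{-1}$. For a perfect complex $A$ of rank $a$ with trivial action, $e(\bt^{\pm1}A)=\sum_{i\ge0}(\pm z)^{a-i}c_i(A)$.\footnote{No global resolution is required in \cite{AKLPR}. To evaluate the Euler class by this formula, write $[M']^\vir$ as the pushforward of a rational cycle on a projective scheme, where $A$ has a resolution.}

\section{Two elementary recursions}

This section contains no geometry.

\subsection{A binomial recursion}
Let $n$ be an additive integer-valued function on types, and let $N=N_0+n$ with $N_0\in\BZ$. Let $\Gamma$ be a finite set of types $\gamma$ with $\beta_\gamma>0$ and $n(\gamma)>0$. Let $B_\gamma$, for $\gamma\in\Gamma$, be endomorphisms of a $\BQ$-vector space. On families of vectors $u=(u_\alpha)$ define
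\[
(\sU u)_\alpha=\sum_{r\ge0}\ \sum_{\gamma_1,\dots,\gamma_r\in\Gamma}
\frac{B_{\gamma_r}\cdots B_{\gamma_1}\,u_{\alpha-\gamma_1-\dots-\gamma_r}}
{n(\gamma_1)\cdots n(\gamma_1+\dots+\gamma_r)}.
\]
Only $r\le h$ contributes, and $\sU$ is unipotent.

\begin{lemma}\label{lem:binomial}
Let $g^0,g^1,\dots$ be families such that $g^0_\alpha=0$ when $N(\alpha)<0$, and
\begin{equation}\label{eq:rec}
(\ell+1)\,g^{\ell+1}_\alpha=(N(\alpha)-\ell)\,g^\ell_\alpha-\sum_{\gamma\in\Gamma}B_\gamma\, g^\ell_{\alpha-\gamma}.
\end{equation}
Then $g^0=\sU u$, where $u_\alpha=g_\alpha^{N(\alpha)}$ if $N(\alpha)\geq 0$ and $u_\alpha=0$ otherwise.
\end{lemma}

\begin{proof}
Put $(\sN g)_\alpha=N(\alpha)g_\alpha$ and $(\sB g)_\alpha=\sum_\gamma B_\gamma g_{\alpha-\gamma}$. Commuting with $\sN$ cancels the last factor of each denominator in $\sU$, so $\sN\sU-\sU\sN=\sB\sU$. Thus $\sN-\sB=\sU\sN\sU^{-1}$. Define $u=\sU^{-1}g^0$, which vanishes wherever $N<0$. By \eqref{eq:rec},
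\[
g^\ell=\binom{\sN-\sB}{\ell}g^0=\sU\binom{\sN}{\ell}u.
\]
Take the component $\alpha$ with $\ell=N(\alpha)$. Since $\binom j\ell=0$ for $0\le j<\ell$, only $r=0$ survives, and $g^{N(\alpha)}_\alpha=u_\alpha$.
\end{proof}

\subsection{Exponential polynomials}
Let $\BK=\BQ(q^{1/2})$. Let $\CE$ be the $\BK$-span of the functions
\[
\BZ\to\BK,\qquad k\mapsto k^a(-q)^{bk}\qquad(a\ge0,\ b\ge1).
\]

\begin{lemma}\label{lem:exp}
Let $f\colon\BZ\to\BK$ be a function.
\begin{enumerate}
\item Let $\CE'\subset\CE$ be finite-dimensional. If on each finite set $f$ agrees with some member of $\CE'$, then $f\in\CE'$.
\item If $k\mapsto f(k+1)-f(k)$ lies in $\CE$, then $f\in R+\CE$ for a constant $R\in\BK$.
\item If $f\in R+\CE$, then $f(k)\to R$ in $\BQ(\!(q^{1/2})\!)$ as $k\to+\infty$, and $f(k)\to R$ in $\BQ(\!(q^{-1/2})\!)$ as $k\to-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), restriction to a large finite set is injective on $\CE'+\BK f$. For (2), the difference operator is triangular on $\CE$ with diagonal entries $(-q)^b-1\neq0$, hence surjective. Part (3) holds because $b\ge1$.
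\end{proof}

\section{Descendents and the residue operator}

Let $\BD$ be the free supercommutative $\BQ$-algebra on symbols $\ch_j(\eta)$, $j\geq0$, linear in $\eta$. A perfect complex $E$ on $S\times X$ realizes $D\in\BD$ as a class $D(E)\in H^*(S)$. For $\delta E=E^\vee[2]$ and a monomial $D$ we have
\begin{equation}\label{eq:dual}
D(\delta E)=(-1)^{|D|}D(E).
\end{equation}
Also $D(E(k))=(T_kD)(E)$, where $T_k$ is the algebra homomorphism given by
\[
T_k\,\ch_j(\eta)=\sum_i\frac{k^i}{i!}\,\ch_{j-i}(\eta H^i).
\]
For fixed $D$, the element $T_kD$ is a polynomial in $k$ with coefficients in $\BD$.

\begin{lemma}\label{lem:residue}
For each $d\in\BZ$ there is a linear map $\Delta_d\colon\BD\to\BD\otimes\BD$ with the following property. Let $E$ and $F$ be families with Chern characters $(-1,0,*,*)$ and $(0,0,\beta_\gamma,m_\gamma)$, and write $\Delta_{d_\gamma}D=\sum_iD_i'\otimes D_i''$. Then
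\[
\Res\Big(D(E\oplus\bt F)\,e\big(\bt\RHom(E,F)\big)\,e\big(\bt^{-1}\RHom(F,E)\big)\Big)
=(-1)^{m_\gamma-d_\gamma/2}\sum_iD'_i(E)D''_i(F).
\]
\end{lemma}

\begin{proof}
The two complexes have ranks $-m_\gamma-d_\gamma/2$ and $m_\gamma-d_\gamma/2$. The product of their Euler classes is therefore
\[
(-1)^{m_\gamma-d_\gamma/2}\sum_{i\ge0}z^{-d_\gamma-i}\,c_i\big(\RHom(E,F)\oplus\RHom(F,E)^\vee\big).
\]
By Grothendieck--Riemann--Roch and the K\"unneth decomposition of the diagonal of $X$, each $c_i$ is a universal polynomial in descendents of $E$ and $F$. The class $D(E\oplus\bt F)$ is a universal polynomial in these descendents and $z$. Hence only finitely many $i$ contribute to the residue.
\end{proof}

\section{Crossing one wall}\label{sec:wall}

We now define the moduli spaces and prove Theorem~\ref{thm:wc}. Propositions~\ref{prop:L}, \ref{prop:W} and~\ref{prop:proper} are proved in Section~\ref{sec:moduli}.

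\subsection{Semistable complexes}
Call a closed subset of $X$ \emph{small} if it has dimension at most one, and call a coherent sheaf small if its support is. Tilting at the small sheaves gives a heart in $D^b(X)$. Its objects have cohomology in degrees $-1$ and $0$, with $\CH^0$ small and $\CH^{-1}$ free of small subsheaves.

Let $\CA$ consist of the objects $E$ of this heart that are isomorphic to $\rho(E)\otimes\CO_X[1]$ off a small set, for some vector space $\rho(E)$. Functions on the complement of a small set are constant. So $\CA$ is closed under kernels and cokernels, and $\rho$ is an exact functor. Put $\rk E=\dim\rho(E)=-\ch_0(E)$.

The objects of rank zero are the small sheaves. The object $\CO_X[1]$ is simple, as it has no nonzero maps to or from a small sheaf. If $\rk E=1$, then $\CH^{-1}(E)$ is the ideal sheaf of a small subscheme $C$. Hence $E$ has an increasing filtration with successive quotients
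\begin{equation}\label{eq:filt}
\CO_C,\qquad\CO_X[1],\qquad\CH^0(E).
\end{equation}
The type of an object is $(-c_2,\ch_3)$. It is additive, and for a small sheaf $F$ it is $([F],\ch_3F)$. By \eqref{eq:filt}, the curve class of a rank one object is effective or zero.

For $s\in\BQ$ put $\theta_s(\alpha)=m_\alpha-s\deg\alpha$.

\begin{definition}[after \cite{Toda}]
An object $E\in\CA$ of rank one is \emph{$s$-semistable} if $\theta_s\le0$ on its small subobjects and $\theta_s\ge0$ on its small quotients.
\end{definition}

The small sheaves satisfying the same two conditions form the abelian category $\CS_s$ of semistable sheaves of slope $\ch_3/\deg=s$. Let $\Gamma_s$ be the finite set of types $\gamma$ of its nonzero objects with $\beta_\gamma\le\beta$, and let $\FM_\gamma$ be the corresponding derived stacks.

An object $E$ of rank one is $s$-semistable exactly when it is semistable in King's sense \cite{King} for the additive function $\theta_s-\theta_s(E)\rk$. King-semistable objects form an abelian category. So for $s$-semistable $E$ and $F\in\CS_s$:
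\begin{itemize}
\item a small subobject or quotient of $E$ with $\theta_s=0$ lies in $\CS_s$, and the corresponding quotient or kernel is $s$-semistable;
\item $E\oplus F$ is $s$-semistable, and any map between $E$ and $F$ has image in $\CS_s$.
\end{itemize}

Let $\FL^s_\alpha$ be the stack of $s$-semistable objects of type $\alpha$ with a trivialization of $\det E$, or equivalently with a basis of $\rho(E)$.

\begin{proposition}\label{prop:L}\leavevmode
\begin{enumerate}
\item $\FL^s_\alpha$ is open in the stack of (I) and of finite type. For fixed $s$ it is empty for all but finitely many $\alpha$.
\item $\delta$ induces isomorphisms of derived stacks $\FL^s_{\beta',m}\simeq\FL^{-s}_{\beta',-m}$.
\item There is a constant $c$ such that $\FL^s_\alpha=\emptyset$ whenever $s\ge0$ and $m_\alpha<-c$. For fixed $\alpha$ and $s\gg0$ we have $\FL^s_\alpha=P_\alpha$.
\item $\FL^s_\alpha$ and $\FM_\gamma$ are quasi-smooth.
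\end{enumerate}
\end{proposition}

\subsection{Framings and stable subspaces}

\begin{definition}
A vector bundle $W$ with $H^0(W)=0$ is an \emph{$s$-framing} if the following holds for objects of curve class at most $\beta$. If $E$ is $s$-semistable or lies in $\CS_s$, then $H^i(E\otimes W)=0$ for $i\ne0$; and if $0\ne F\in\CS_s$, then $H^0(F\otimes W)\ne0$.
\end{definition}

A very positive line bundle will not do: taking $E=\CO_X[1]$ shows that $W$ can have only $H^1$.

\begin{proposition}\label{prop:W}
For every $s$ and every finite set $\Lambda\subset\BZ$, there is a vector bundle $W$ such that $W(-k)$ is an $(s+k)$-framing for all $k\in\Lambda$.
\end{proposition}

Fix $s$ and an $s$-framing $W$. Put $\Phi(E)=H^0(E\otimes W)$ and $\widetilde\Phi=\Phi\oplus\rho$. Then $\Phi$ defines a vector bundle of rank $n(\gamma)>0$ on $\FM_\gamma$ and one of rank $N(\alpha)=h^1(W)+n(\alpha)$ on $\FL^s_\alpha$, where $n$ is the additive function given by Riemann--Roch. On $\FL^s_\alpha$ we have $\widetilde\Phi=\Phi\oplus\BC$.

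\begin{definition}\label{def:stable}
Let $E$ be $s$-semistable. A subspace $V\subset\widetilde\Phi(E)$ is \emph{stable} if
\begin{enumerate}
\item[(a)] $V\cap\Phi(A)=0$ for every subobject $A\subset E$ that lies in $\CS_s$;
\item[(b)] $V\to\Phi(Q)$ is nonzero for every nonzero quotient $Q$ of $E$ that lies in $\CS_s$.
\end{enumerate}
Let $\widetilde G^\ell_\alpha\subset\Gr(\ell,\widetilde\Phi)$ and $G^\ell_\alpha\subset\Gr(\ell,\Phi)$ be the stable loci in the Grassmann bundles over $\FL^s_\alpha$.
\end{definition}

\begin{proposition}\label{prop:proper}
Stability is an open condition, and $\widetilde G^\ell_\alpha$ is a proper algebraic space.
\end{proposition}

Thus $G^\ell_\alpha$ is quasi-smooth, and it is proper because it is closed in $\widetilde G^\ell_\alpha$. With $T_\Gr=\Hom(V,\Phi/V)$, define $g^\ell_\alpha\in\BD^*$ by
\[
g^\ell_\alpha(D)=\int_{[G^\ell_\alpha]^\vir}e(T_\Gr)\,D(E).
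\]

The slopes of one-dimensional sheaves of degree at most $h$ lie in $\Sigma=\frac1{2\cdot h!}\BZ$. We call the elements of $\Sigma$ \emph{walls}. For $s\notin\Sigma$ the stack $\FL^s_\alpha=G^0_\alpha$ is a proper algebraic space depending only on the chamber of $s$, and we set
\[
\sL^s_\alpha(D)=\int_{[\FL^s_\alpha]^\vir}D(E).
\]
Now let $s\in\Sigma$. The subspace $V=0$ is stable if and only if $E$ has no nonzero quotient in $\CS_s$. The subspace $V=\Phi(E)$ surjects onto every $\Phi(Q)$ in (b), so it is stable if and only if $E$ has no nonzero subobject in $\CS_s$. Therefore
\begin{equation}\label{eq:ends}
G^0_\alpha=\FL^{s^+}_\alpha,\qquad G^{N(\alpha)}_\alpha=\FL^{s^-}_\alpha,
\end{equation}
and both $\FL^{s^\pm}_\alpha$ are empty if $N(\alpha)<0$.

Finally, let $J_\gamma$ be the open locus of those $(F,v)$, in the total space of $\Phi$ over $\FM_\gamma$, for which $v$ has nonzero image in $\Phi(Q)$ for every nonzero quotient $Q\in\CS_s$. We will see in the next proof that $J_\gamma$ is a proper algebraic space. Put $\sJ_\gamma(D)=\int_{[J_\gamma]^\vir}e\big(\Phi(F)/\BC v\big)D(F)$. In the notation of Lemma~\ref{lem:residue}, define an operator on $\BD^*$ by
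\begin{equation}\label{eq:B}
(B_\gamma\psi)(D)=(-1)^{m_\gamma-d_\gamma/2}\sum_i\psi(D_i')\,\sJ_\gamma(D_i'').
\end{equation}

\subsection{The master space}

\begin{proposition}\label{prop:rec}
The functionals $g^\ell_\alpha$ satisfy \eqref{eq:rec} with $\Gamma=\Gamma_s$.
\end{proposition}

\begin{proof}
Write $N=N(\alpha)$. If $\ell\ge N$, every term vanishes, so assume $\ell<N$. Let $M$ parametrize triples $(E,V,\lambda)$, where $E\in\FL^s_\alpha$, the subspace $V\subset\Phi(E)$ has dimension $\ell$, and
\[
\lambda\subset\Phi(E)/V\oplus\BC
\]
is a line whose preimage $\widetilde V\subset\widetilde\Phi(E)$ is stable. The space $M$ is smooth over $\FL^s_\alpha$, hence quasi-smooth. It is closed in the bundle of hyperplanes $V\subset\widetilde V$ over $\widetilde G^{\ell+1}_\alpha$, hence a proper algebraic space.

Let $\BC^*$ act on the summand $\BC$ through $\bt$. This preserves stability. In equivariant $K$-theory,
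\begin{equation}\label{eq:tangent}
T^\vir_M=-\RHom(E,E)_0+T_\Gr+\lambda^\vee\otimes(\Phi/V+\bt)-1.
\end{equation}
We apply (II) to
\[
\omega=D(E)\;e(T_\Gr)\;c_{N-\ell-1}(\lambda^\vee\otimes\Phi/V).
\]
Its integral is a polynomial in $z$, so the residues of the contributions of the fixed loci add up to zero.

\smallskip
\emph{The locus $\lambda\subset\Phi/V$.} This locus is fixed, and it is the $\BP^\ell$-bundle of hyperplanes $V\subset\widetilde V$ over $G^{\ell+1}_\alpha$. Its normal bundle is $\bt\lambda^\vee$, and $\Res\,(z-c_1(\lambda))^{-1}=1$. The last two factors of $\omega$ restrict to the Euler class of the relative tangent bundle of the flags $V\subset\widetilde V\subset\Phi$. Integrating over $\BP^\ell$, we get the contribution $(\ell+1)g^{\ell+1}_\alpha(D)$.

\smallskip
\emph{The other fixed loci.} Elsewhere $\lambda\simeq\bt$ is spanned by a vector $(v,1)$. A fixed family is then a family with a grading $E=\bigoplus_w\bt^wE_w$ such that $\det E$ has weight zero, $V$ is graded, and $v$ has weight one. The first condition says that $E_0$ is the summand of rank one. The other summands are both subobjects and quotients, so they lie in $\CS_s$. By (a), $V\subset\Phi(E_0)$, and so $v\in\Phi(E_1)$. By (b), $E_w=0$ for $w\ne0,1$. Write $F=E_1$.

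We claim that $\widetilde V=V\oplus\BC(v,1)$ is stable if and only if $V$ is stable for $E_0$ and $(F,v)$ satisfies the condition defining $J_\gamma$. For (a), each subobject in $\CS_s$ is contained in one of the form $A\oplus F$, and $\widetilde V\cap\Phi(A\oplus F)=V\cap\Phi(A)$. Condition (b) says that a map to an object of $\CS_s$ vanishes if it kills the subspace, and this can be tested on $E_0$ and $F$ separately. This proves the claim.

The remaining fixed loci are thus $G^\ell_\alpha$, where $F=0$, and the products $G^\ell_{\alpha-\gamma}\times J_\gamma$. The description by gradings is valid over derived bases, so it identifies the virtual classes too.\footnote{Over a classical base $\det F$ is canonically trivial, since $F$ is supported in fibrewise codimension two. Over a derived base, twisting $E_0$ by $(\det F)^{-1}$ identifies the stack of $(E_0,F)$ with $\det(E_0\oplus F)$ trivialized with $\FL^s_{\alpha-\gamma}\times\FM_\gamma$. The twist is the identity on classical truncations. The fixed locus and $G^\ell_{\alpha-\gamma}\times J_\gamma$ are smooth over these two stacks, so their virtual classes are the same smooth pullback.}
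The case $\alpha=\gamma$, $\ell=0$, $E_0=\CO_X[1]$ shows that $J_\gamma$ is a proper algebraic space.

\smallskip
\emph{Their contributions.} The normal bundle of $G^\ell_\alpha$ is $\bt^{-1}\Phi/V$. If $x_1,\dots,x_{N-\ell}$ are the Chern roots of $\Phi/V$, then
\[
\Res\frac{c_{N-\ell-1}(\bt^{-1}\Phi/V)}{e(\bt^{-1}\Phi/V)}=\Res\sum_i\frac1{x_i-z}=-(N-\ell).
\]
So this locus contributes $-(N-\ell)g^\ell_\alpha(D)$.

On $G^\ell_{\alpha-\gamma}\times J_\gamma$, put $Y=\bt\Hom(V,\Phi(F))\oplus\bt^{-1}\Phi(E_0)/V$. By \eqref{eq:tangent},
\[
N^\vir=Y-\bt\RHom(E_0,F)-\bt^{-1}\RHom(F,E_0).
\]
The bundle $\lambda^\vee\otimes\Phi/V=\bt^{-1}\Phi(E_0)/V\oplus\Phi(F)$ has the invariant nowhere vanishing section $v$. Hence
\[
\omega=D(E_0\oplus\bt F)\;e\big(\Hom(V,\Phi(E_0)/V)\big)\;e\big(\Phi(F)/\BC v\big)\;e(Y).
\]
The factor $e(Y)$ cancels, and by Lemma~\ref{lem:residue} the contribution is $(B_\gamma g^\ell_{\alpha-\gamma})(D)$. Adding all contributions gives \eqref{eq:rec}.
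\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wc}]
Combine Proposition~\ref{prop:rec}, Lemma~\ref{lem:binomial} and \eqref{eq:ends}.
\end{proof}

\section{The moduli spaces: boundedness, framings and properness}\label{sec:moduli}

\subsection{Proof of Proposition~\ref{prop:L}}\label{sec:L}
Parts (1)--(3) go back to \cite{Toda}, and a version of (4) is in \cite{KM}. We include the proofs.

\smallskip
\emph{Duality.} Let $\CB$ be the class of complexes of Tor-amplitude $[-2,0]$ that are isomorphic to some $\CO_X^{\oplus r}[1]$ off a small set. It is preserved by $\delta$. We claim that $\CB$ consists of the objects of $\CA$ without nonzero zero-dimensional subobjects.

For such an object, Serre duality gives $\Ext^j(E,\CO_x)=0$ for all points $x$ and all $j\notin[0,2]$, so $E\in\CB$. Conversely, let $E\in\CB$ and let $A$ be a sheaf supported in codimension at least $j$. Then $A^\vee\otimes E$ lies in degrees $\ge j-2$. Taking $j=1,2,3$ shows in turn that $\CH^{-2}(E)=0$, that $\CH^{-1}(E)$ has no small subsheaf, and that $E$ has no zero-dimensional subobject.

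In particular, $\CB$ contains all semistable objects, and $\delta$ is an exact duality on pure one-dimensional sheaves taking $\CS_t$ to $\CS_{-t}$. Let $E\in\CB$ have rank one. By Harder--Narasimhan filtrations of sheaves, the condition on subobjects of $E$ is equivalent to $\Hom(\CS_t,E)=0$ for all $t>s$. The condition on quotients is equivalent to $\Hom(E,\CS_t)=0$ for all $t<s$. So $\delta$ exchanges the two conditions and replaces $s$ by $-s$. As $\delta$ is an automorphism of the ambient derived stack, (2) follows.

\smallskip
\emph{Openness.} Consider a family $E$ with trivial determinant over a base $S$ of finite type. The condition on Tor-amplitude is open. The locus in $S\times X$ where $E[-1]$ is not a line bundle is closed, and its fibre dimension is upper semicontinuous. So being a rank one object of $\CB$ is open.

On that open set, the small quotients of the fibres are the quotients of the fibres of $\CH^0(E)$. Those with $\theta_s<0$ have finitely many Hilbert polynomials, since their Euler characteristics are bounded below in terms of $h^1$ of these fibres. They are parametrized by a Quot scheme proper over $S$, so the condition on quotients is open. By duality, so is the condition on subobjects.

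\smallskip
\emph{Boundedness.} Small subschemes of degree at most $h$ have arithmetic genus bounded above, so $\ch_3(\CO_C)\ge-c$ for a constant $c$. Let $E$ be $s$-semistable of type $\alpha$, and put $Q=\CH^0(E)$. In \eqref{eq:filt} we have $\theta_s(\CO_C)\le0\le\theta_s(Q)$, whence
\begin{equation}\label{eq:bound}
m_\alpha\ge-c+s\deg Q.
\end{equation}
For fixed $s$ this bounds $m_\alpha$ below, and duality bounds it above. Consequently $E$, $\CO_C$ and $Q$ have finitely many types. The Harder--Narasimhan factors of $Q$, including its zero-dimensional part, all have $\theta_s\ge0$, so they too have finitely many types. Thus the sheaves $\CO_C$ and $Q$ form bounded families, and so do the iterated extensions $E$. This completes (1).

\smallskip
\emph{Large $s$.} The first assertion of (3) follows from \eqref{eq:bound}. For fixed $\alpha$ and $s\gg0$, the same inequality forces $\deg Q=0$. Then $\Ext^2(Q,\CO_X)=0$, so $E/\CO_C\simeq\CO_X[1]\oplus Q$. Hence $E$ surjects onto $\CO_X[1]$ with small kernel $F$; that is, $E=[\CO_X\to F]$. The sheaf $F$ is pure because $E\in\CB$, and the cokernel is $Q$. So $E$ is a stable pair.

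Conversely, the small quotients of a stable pair are zero-dimensional. Its small subobjects are subsheaves of $F$, and their slopes are bounded above uniformly on $P_\alpha$. So all points of $P_\alpha$ are $s$-semistable for $s\gg0$, and (3) follows from (I).

\smallskip
\emph{Quasi-smoothness.} Let $E$ be a point of $\FL^s_\alpha$ or of $\FM_\gamma$. Both $E$ and $E\otimes K_X$ lie in the tilted heart. By Serre duality it suffices to show that every $\varphi\colon E\to E\otimes K_X$, assumed traceless if $\rk E=1$, is zero. Such a map vanishes off a small set, so its image $A$ is a small sheaf. Now $A$ is a quotient of $E$ and $A\otimes K_X^{-1}$ is a subobject of $E$. Hence
\[
0\ge\theta_s(A\otimes K_X^{-1})=\theta_s(A)+d_{[A]}\ge d_{[A]}.
\]
Since $[A]\le\beta$, positivity gives $[A]=0$. Then $A$ is zero-dimensional with $\theta_s(A)\le0$, so $A=0$. This is the only use of positivity.\qed

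\subsection{Proof of Proposition~\ref{prop:W}}
Integral curves of degree at most $h$ form a finite-dimensional family, and each imposes at least $a+1$ conditions on $|aH|$. For $a\gg0$, a general $\BP^3\subset|aH|$ therefore has no base points and no member containing such a curve. It defines a finite morphism $f\colon X\to\BP^3$ that maps no curve of degree at most $h$ into a plane. Consider
\[
X\xleftarrow{\ p_1\ }\big\{(x,L):f(x)\in L\big\}\xrightarrow{\ p_2\ }\Gr(2,4),
\]
where $L$ runs over lines in $\BP^3$. The map $p_1$ is a $\BP^2$-bundle. The fibres $f^{-1}(L)$ of $p_2$ are curves, and the general one is smooth. Fix $j$ with $j+k>0$ for all $k\in\Lambda$, and for $b\gg0$ put
\[
W=p_{1*}p_2^*\CO_{\Gr}(b)\otimes\CO_X(-j).
\]
This is a vector bundle, and the higher direct images under $p_1$ vanish. For every sheaf $F$, the projection formula gives
\begin{equation}\label{eq:radon}
H^i(X,F\otimes W)=H^i\big(\Gr(2,4),\ Rp_{2*}p_1^*F(-j)\otimes\CO_\Gr(b)\big).
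\end{equation}

First take $F=\CO_X(-k)$ with $k\in\Lambda$. The sheaf $p_{2*}p_1^*\CO_X(-j-k)$ is torsion-free and generically zero, hence zero. Only $R^1p_{2*}$ remains. By Serre vanishing, $W(-k)$ has only $H^1$ for $b\gg0$.

Next let $F$ be small of degree at most $h$. Every line meets $f(\operatorname{Supp}F)$ in a finite set, so $p_2$ is finite on the support of $p_1^*F$. The direct image in \eqref{eq:radon} is then a sheaf, nonzero if $F$ is. For $b\gg0$, uniformly for $F$ in a bounded family, $F\otimes W$ has only $H^0$, and this is nonzero if $F\neq0$.

Apply this to the sheaves in $\CS_s$ of class at most $\beta$, and to the sheaves $\CO_C(-k)$ and $\CH^0(E)(-k)$ arising from $(s+k)$-semistable objects $E$ with $k\in\Lambda$. These form a bounded family by Section~\ref{sec:L}. After tensoring with $W(-k)$, all three factors in \eqref{eq:filt} have cohomology only in degree zero, and hence so does $E$. Since $\CS_{s+k}=\CS_s\otimes\CO_X(k)$, the bundle $W(-k)$ is an $(s+k)$-framing.\qed

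\subsection{Proof of Proposition~\ref{prop:proper}}
\emph{Openness.} In a family of $s$-semistable objects, the quotients $Q\in\CS_s$ are parametrized by the Quot schemes of $\CH^0(E)$ with types in $\Gamma_s$. The subobjects $A\in\CS_s$ are the duals of the analogous quotients of $\delta E$. These schemes are proper over the base. On them $\Phi(Q)$ is a quotient bundle and $\Phi(A)$ a subbundle of $\Phi(E)$, so failure of (a) or (b) is a closed condition. The same argument applies to $J_\gamma$.

\smallskip
\emph{An additive form of stability.} A \emph{framed object} $\bE=(E,V)$ is an object $E\in\CA$ with an arbitrary linear map $V\to\widetilde\Phi(E)$ from a finite-dimensional space. As $\CH^{-1}(E)\subset\rho(E)\otimes\CO_X$ and $H^0(W)=0$, we have $H^{-1}(E\otimes W)=0$. Thus $\widetilde\Phi$ is left exact, and framed objects form an abelian category. For a small rational $\epsilon>0$ put
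\[
\tau(E,V)=\theta_s(E)+\epsilon\dim V-\epsilon^2\deg E-\kappa\rk E.
\]
We choose the constant $\kappa$ so that $\tau(\bE)=0$ when $E$ has rank one and type $\alpha$ and $\dim V=\ell$. Consider such an $\bE$.

On its subquotients of rank zero, $\dim V$ and $\deg$ are bounded. So the sign of $\tau$ is the lexicographic sign of $(\theta_s,\dim V,-\deg)$, which vanishes only on the zero object. Requiring $\tau<0$ on nonzero subobjects of rank zero, and $\tau>0$ on nonzero quotients of rank zero, therefore says exactly that $E$ is $s$-semistable, that $V\to\widetilde\Phi(E)$ is injective, and that (a) and (b) hold. In other words,
\[
\bE\text{ is stable}\iff\tau(\bA)<0\text{ for all }0\ne\bA\subsetneq\bE.
\]
By considering its image, a nonzero map between two such stable objects is an isomorphism. Their automorphisms are thus scalars, and only the identity preserves a basis of $\rho(E)$. So $\widetilde G^\ell_\alpha$ is an algebraic space of finite type.

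\smallskip
\emph{Families over a trait.} We check the valuative criterion for a complete discrete valuation ring $R\supset\BC$ with algebraically closed residue field, uniformizer $\pi$ and fraction field $K$. The abelian categories above are defined in the same way on $X_R$: small sets are those with small fibres, and $\rho(E)$ and $V$ are finitely generated $R$-modules.

Call $\bE$ \emph{flat} if $\pi$ acts injectively. Then $\bE/\pi\bE$ is the pushforward of the derived restriction to the closed fibre. This pushforward is exact, and it is fully faithful because $\CA$ has no negative extensions, so we omit it from the notation. An $R$-point of $\widetilde G^\ell_\alpha$ is a flat framed object with stable closed fibre, together with a basis of $\rho(E)$. Indeed, the underlying complex of an $R$-point lies in the heart by the Tor-amplitude argument of Section~\ref{sec:L}, applied on $X_R$; the converse follows from openness.

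\smallskip
\emph{Uniqueness.} Take an isomorphism between the generic fibres of two $R$-points. Multiply it by a power of $\pi$ so that it extends to a map not divisible by $\pi$. This map is nonzero on the closed fibre, hence an isomorphism there, and hence an isomorphism. Comparing the bases of $\rho$ shows that the power of $\pi$ was trivial.

\smallskip
\emph{Existence.} Let $(E_K,V_K)$ be a $K$-point. Extend the subscheme $C$ and the sheaf $\CH^0(E_K)$ flatly over $R$. After multiplication by a power of $\pi$, the class of $E_K$ in $\Ext^2(\CH^0(E_K),I_C)$ extends as well. Together with a sufficiently small lattice in $V_K$, this gives a flat model $\bE^0$. It suffices to find a flat model with stable closed fibre, since a scalar in $K^*$ then matches the bases of $\rho$. Suppose there is none.

Order the values of $\nu=(\tau,\rk)$ lexicographically. The function $\nu$ is nonzero on every nonzero subquotient of a closed fibre. The values of $\tau$ are discrete, and by \eqref{eq:filt} they are bounded above on the subobjects of a given closed fibre. Given $\bE^i$, let $\bA_i\subset\bE^i/\pi\bE^i$ maximize $\nu$, and let $\bQ_i$ be the quotient. Instability gives $\tau(\bA_i)>0$. The preimage $\bE^{i+1}\subset\bE^i$ of $\bA_i$ is another flat model, and there is an exact sequence
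\[
0\to\bQ_i\to\bE^{i+1}/\pi\bE^{i+1}\to\bA_i\to0.
\]
By maximality, $\nu<0$ on the nonzero subobjects of $\bQ_i$. Hence $\nu(\bA_{i+1})\le\nu(\bA_i)$, with equality only if $\bA_{i+1}\to\bA_i$ is an isomorphism. After discarding finitely many steps, all these maps are therefore isomorphisms.

Since $\bA_i=\bE^{i+1}/\pi\bE^i$, their surjectivity and injectivity give by induction
\[
\bE^{i+1}+\pi^i\bE^0=\bE^i,\qquad\bE^{i+1}\cap\pi\bE^0=\pi\bE^i.
\]
It follows that the sequences
\[
0\to\bE^i/\pi^i\bE^0\to\bE^0/\pi^i\bE^0\to\bE^0/\bE^i\to0
\]
are reductions of one another, and that $\ker\pi=\operatorname{im}\pi^{i-1}$ on each term. One of the two outer terms has $\rho=0$ for all $i$, so it consists of a small sheaf and a module, both flat over $R/\pi^i$.

By Grothendieck's existence theorem and the theorem on formal functions, these terms are the reductions of a flat framed object $\bF$ of rank zero, and the maps come from a map $\bF\to\bE^0$ or $\bE^0\to\bF$. This map is injective, respectively surjective, by Nakayama's lemma applied to its kernel or cokernel. In the first case $\tau(\bF_K)=\tau(\bA_0)>0$, and in the second $\tau(\bF_K)=\tau(\bQ_0)<0$. Either contradicts the stability of $(E_K,V_K)$.\qed

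\section{Proof of Theorem~\ref{thm:main}}

For $t\in\BQ\setminus\Sigma$ and $0\le\beta'\le\beta$, put
\[
Z^t_{\beta'}(q|D)=\sum_mq^m\,\sL^t_{\beta',m}(D).
\]
By Proposition~\ref{prop:L}(1) this is a Laurent polynomial in $q^{1/2}$.

\begin{proposition}\label{prop:exp}
For all $t$, $\beta'$ and $D$, the function $k\mapsto Z^{t+k}_{\beta'}(q|D)$ on $\BZ$ lies in $\BK+\CE$.
\end{proposition}

\begin{proof}
We use induction on $H\cdot\beta'$. The difference $Z^{t+k+1}_{\beta'}-Z^{t+k}_{\beta'}$ is the sum, over the finitely many walls $s\in(t,t+1)$, of the jumps
\[
\phi_s(k)=Z^{s^++k}_{\beta'}(q|D)-Z^{s^-+k}_{\beta'}(q|D).
\]
By Lemma~\ref{lem:exp}(2) it suffices to prove that $\phi_s\in\CE$.

Let $\Lambda\subset\BZ$ be a finite set containing $0$, and choose $W$ as in Proposition~\ref{prop:W}. For $k\in\Lambda$, use the framing $W(-k)$ at the wall $s+k$. The functor $F\mapsto F(k)$ gives a bijection $\Gamma_s\to\Gamma_{s+k}$, sending $\gamma$ to $\gamma(k)=(\beta_\gamma,m_\gamma+k\deg\gamma)$. It identifies the bundles $\Phi$, their ranks $n$, and the derived spaces $J_\gamma\simeq J_{\gamma(k)}$. So the denominators in \eqref{eq:wc} do not depend on $k$, and
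\[
(B_{\gamma(k)}\psi)(D)=(-1)^{k\deg\gamma}(-1)^{m_\gamma-d_\gamma/2}\sum_i\psi(D_i')\,\sJ_\gamma(T_kD_i'').
\]
Substitute this into the terms of \eqref{eq:wc} with $r\ge1$, and group them by $\gamma=\gamma_1+\dots+\gamma_r$. For $k\in\Lambda$ we obtain a finite sum
\[
\phi_s(k)=\sum_{\gamma\in\Gamma_s}\sum_i q^{m_\gamma}\,p_{\gamma,i}(k)\,(-q)^{k\deg\gamma}\,Z^{s^-+k}_{\beta'-\beta_\gamma}(q|D_{\gamma,i}),\qquad p_{\gamma,i}\in\BQ[k].
\]
It is zero when $\beta'=0$, which starts the induction.

The polynomials $p_{\gamma,i}$ may depend on $W$. However, the descendents $D_{\gamma,i}$ and an upper bound $a_0$ for the degrees of the $p_{\gamma,i}$ are obtained from $D$ by the maps $\Delta_d$ and $T_k$ alone. They are therefore independent of $W$ and $\Lambda$. By induction, and since $\deg\gamma\ge1$, the finitely many functions
\[
k\mapsto k^a(-q)^{k\deg\gamma}\,Z^{s^-+k}_{\beta'-\beta_\gamma}(q|D_{\gamma,i}),\qquad 0\le a\le a_0,
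\]
lie in $\CE$. On every finite set, $\phi_s$ agrees with an element of their span. Lemma~\ref{lem:exp}(1) gives $\phi_s\in\CE$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $t\in\BQ\setminus\Sigma$. By Proposition~\ref{prop:exp}, the function $k\mapsto Z^{t+k}_\beta(q|D)$ lies in $R+\CE$ for some $R\in\BQ(q^{1/2})$. Proposition~\ref{prop:L}(3) gives
\[
Z^{t+k}_\beta(q|D)\longrightarrow Z^\PT_\beta(q|D)\quad\text{in }\BQ(\!(q^{1/2})\!)\text{ as }k\to+\infty.
\]
Together with Proposition~\ref{prop:L}(2) and \eqref{eq:dual}, it also gives
\[
Z^{t+k}_\beta(q|D)=(-1)^{|D|}Z^{-t-k}_\beta(q^{-1}|D)\longrightarrow(-1)^{|D|}Z^\PT_\beta(q^{-1}|D)
\]
in $\BQ(\!(q^{-1/2})\!)$ as $k\to-\infty$. By Lemma~\ref{lem:exp}(3), both limits are expansions of $R$. The first shows that $Z^\PT_\beta(q|D)$ is the expansion of $R$ at $0$; its exponents force $R\in q^{d_\beta/2}\BQ(q)$. The second then shows that $R(q)=(-1)^{|D|}R(q^{-1})$.
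\end{proof}

\end{document}
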